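\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cPS}{\mathcal{PS}_{NC}}

\title[Second Order Cumulants of Products]{A Short Proof of the Formula
for Second Order Cumulants of Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mingo, Speicher, and Tan on second
order cumulants of products. Multiplication by one transposition yields a
recursion for the sum in their formula. The recursion shows that this sum
does not depend on how the entries are factored, and for the trivial
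factorization the sum has a single term. The argument also proves the
formula of Krawczyk and Speicher, and works in every order.
\end{abstract}

\maketitle

\section{Introduction}

Second order freeness was introduced by Mingo and Speicher \cite{ms} to
describe the fluctuations of traces of large random matrices, and its
cumulants were constructed by Collins, Mingo, \'Sniady, and Speicher
\cite{cmss}. To compute with cumulants one needs a rule for entries that
are products. Such a rule was found by Leonov and Shiryaev \cite{ls} for
classical cumulants, by Krawczyk and Speicher \cite{ks} for free cumulants,
and by Mingo, Speicher, and Tan \cite{mst} for second order cumulants. The
last of these is our subject. It has since been extended to the third order
by Arizmendi, Munoz George, and Sigarreta \cite{ams}, and to all orders by
Munoz George \cite{mg}.

Let us first recall the definitions. Write $\#(\cdot)$ for the number of
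cycles of a permutation or of blocks of a partition. Permutations are
composed from right to left, and
\[
\gamma_n=(1,\dots,n),\qquad \gamma_{p,q}=(1,\dots,p)(p+1,\dots,p+q).
\]
Consider the following condition on $\pi\in S_n$:
\begin{equation}\label{geodesic}
\#(\pi)+\#(\pi^{-1}\gamma)+\#(\gamma)=n+2.
\end{equation}
For $\gamma=\gamma_n$ the solutions form the set $NC(n)$; by Biane \cite{b}
they are the non-crossing partitions, with each block read as an increasing
cycle. For $\gamma=\gamma_{p,q}$ and $n=p+q$, the solutions having a cycle
that meets both cycles of $\gamma$ form the set $S_{NC}(p,q)$ of Mingo and
Nica \cite{mn}.

A \textit{partitioned permutation} of a finite set is a pair $(\cV,\pi)$,
where $\pi$ is a permutation and $\cV$ is a partition whose blocks are
unions of cycles of $\pi$. We identify $\pi$ with $(0_\pi,\pi)$, where
$0_\pi$ is the partition into cycles. Let $\cPS(p,q)'$ consist of the
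$(\cV,\pi)$ such that $\pi=\pi_1\times\pi_2\in NC(p)\times NC(q)$ and $\cV$
comes from $0_\pi$ by uniting one cycle of $\pi_1$ with one cycle of
$\pi_2$. Put $\cPS(p,q)=S_{NC}(p,q)\cup\cPS(p,q)'$.

Throughout, $(\cA,\phi,\phi_2)$ is a second order probability space. Thus
$\cA$ is a unital complex algebra, $\phi$ is a trace with $\phi(1)=1$, and
$\phi_2$ is a symmetric bilinear form, tracial in each argument, with
$\phi_2(1,\cdot)=0$.

\begin{definition}
The cumulants $\kappa_n$ and $\kappa_{p,q}$ are determined recursively by
\begin{align}
\phi(a_1\cdots a_n)
 &=\sum_{\pi\in NC(n)}\kappa_\pi(a_1,\dots,a_n),\label{mc1}\\
\phi_2(a_1\cdots a_p,a_{p+1}\cdots a_{p+q})
 &=\sum_{(\cV,\pi)\in\cPS(p,q)}\kappa_{(\cV,\pi)}(a_1,\dots,a_{p+q}).
 \label{mc2}
\end{align}
Here $\kappa_{(\cV,\pi)}$ is a product over the blocks of $\cV$. A block
made of one cycle $(i_1,\dots,i_k)$ gives the factor
$\kappa_k(a_{i_1},\dots,a_{i_k})$, and a block made of two cycles
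$(i_1,\dots,i_k)$ and $(j_1,\dots,j_l)$ gives the factor
$\kappa_{k,l}(a_{i_1},\dots,a_{i_k},a_{j_1},\dots,a_{j_l})$.
\end{definition}

Rotating a cycle of $\gamma_n$ or $\gamma_{p,q}$, or exchanging the two
cycles of $\gamma_{p,q}$, preserves the left sides of these equations and
only relabels the index sets. By induction the cumulants have the same
symmetries. Hence $\kappa_{(\cV,\pi)}$ does not depend on how the cycles
are written.

A permutation \textit{separates} a set $N$ if each of its cycles contains
at most one point of $N$.

\begin{theorem}[{\cite[Theorem 3]{mst}}]\label{main}
Let $r,s,n_1,\dots,n_{r+s}$ be positive integers. Put $m_0=0$,
$m_k=n_1+\cdots+n_k$, $p=m_r$, $q=m_{r+s}-p$, and
$N=\{m_1,\dots,m_{r+s}\}$. For $a_1,\dots,a_{p+q}\in\cA$ put
$A_k=a_{m_{k-1}+1}\cdots a_{m_k}$. Then
\begin{equation}\label{main-eq}
\kappa_{r,s}(A_1,\dots,A_{r+s})=
\sum_{\substack{(\cV,\pi)\in\cPS(p,q)\\
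\pi^{-1}\gamma_{p,q}\ \mathrm{separates}\ N}}
\kappa_{(\cV,\pi)}(a_1,\dots,a_{p+q}).
\end{equation}
\end{theorem}

The proofs in \cite{mst} and \cite{mg} expand one moment twice, in the
cumulants of the $a$'s and in those of the $A$'s, and match the terms. The
work lies in assigning to each partitioned permutation of $p+q$ points the
correct one of $r+s$ points. In \cite{mst} this is done through a study of
the order on annular permutations. The simplest earlier proof known to us
is that of \cite{mg}. It embeds the partitioned permutations of the smaller
set into those of the larger, checks that the embedding respects products,
and proves a unique factorization through its image
\cite[Lemmas 6.5--6.7]{mg}. For this it uses restrictions of permutations
to $N$, results on lengths and joins \cite[Propositions 4.1--4.4]{mg}, and
the associativity of the product from \cite{cmss}. It ends with the
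triangularity of the moment-cumulant relation for general partitioned
permutations.

We shall avoid the matching, and with it the embedding, the restrictions,
the product, and the factorization. If every $n_k$ is 1, the right side of
(\ref{main-eq}) has one term and the theorem is trivial. So it is enough to
show that \textit{the right side depends only on $A_1,\dots,A_{r+s}$}. To
see this we drop one point from $N$. The new terms that enter the sum can
be cut open, and they add up to simpler sums of the same kind. The cut
changes only $\gamma$, so each $(\cV,\pi)$ keeps its cumulant. Beyond the
definitions above, the proof uses only the effect of a transposition on the
cycles of a permutation.

The cut itself is not new. For $r=s=1$ our argument is the one that opens
\cite[\S3]{mst}. Recursions that split and join boundary circles go back to
Tutte \cite{t}, and ours has the same shape as the recursion for the
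M\"obius function in \cite[\S5]{cmss}, recalled in \cite[\S5]{mst}. Its
first order version has the form of the familiar one-product case of
\cite{ks}. Removing one point at a time by a transposition is also the idea
behind the factorization of Jucys \cite{j}, which was applied to higher
order cumulants in \cite{bcgls}. Our contribution is to derive the
recursion directly for the right side of (\ref{main-eq}), and to observe
that this suffices.

Section 2 describes the cut and Section 3 proves the theorem. Section 4
illustrates the recursion, and Section 5 treats higher orders.

\section{Preliminaries on cutting}

Recall that if $i\ne j$ lie in one cycle of a permutation $\beta$, then in
$\beta\cdot(i,j)$ this cycle is split into two, one containing $i$ and the
other $j$. If they lie in different cycles, these two cycles are joined. In
both cases the other cycles are unchanged.

\begin{notation}
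Let $\gamma$ be a permutation and $D=(\cV,\pi)$ a partitioned permutation
of a finite set $X$. We call the cycles of $\gamma$ \textit{circles} and
the cycles of $\pi^{-1}\gamma$ \textit{faces}. The \textit{components} of
$(D,\gamma)$ are the blocks of the join $\cV\vee0_\gamma$, taken among all
partitions of $X$. Let $c(D,\gamma)$ be their number, and put
\[
\chi(D,\gamma)=2\#(\cV)-\#(\pi)+\#(\pi^{-1}\gamma)+\#(\gamma)-|X|.
\]
Both $D$ and $\gamma$ restrict to each component, and $\chi$ is the sum of
its values on these restrictions. Let
\[
\cPS(\gamma)=\{D\mid c(D,\gamma)=1\text{ and }\chi(D,\gamma)=2\}.
\]
\end{notation}

One may think of $\chi$ as an Euler characteristic, and of the operation in
the next lemma as a cut across a face, from the gap after $i$ to the gap
after $j$.

\begin{lemma}\label{cut}
Suppose that $i\ne j$ lie in the same face of $(D,\gamma)$, and let
$\gamma'=\gamma\cdot(i,j)$. The components of $(D,\gamma)$ are obtained
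from those of $(D,\gamma')$ by uniting the components of $i$ and $j$, which
may coincide. Moreover:
\begin{enumerate}
\item[(i)] if $i$ and $j$ are on different circles of $\gamma$, then
$c(D,\gamma')=c(D,\gamma)$ and $\chi(D,\gamma')=\chi(D,\gamma)$;
\item[(ii)] if they are on the same circle, then
$c(D,\gamma')\le c(D,\gamma)+1$ and $\chi(D,\gamma')=\chi(D,\gamma)+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A union of blocks of $\cV$ is invariant under $\pi$, so it is invariant
under $\gamma$ if and only if it is invariant under $\pi^{-1}\gamma$. Thus
$\cV\vee0_\gamma=\cV\vee0_{\pi^{-1}\gamma}$, and likewise for $\gamma'$.
Passing from $\gamma$ to $\gamma'$ splits one face into two, containing $i$
and $j$ respectively. This gives the first assertion. The number of faces
goes up by one, while the number of circles goes down by one in case (i)
and up by one in case (ii). Finally, in case (i) the points $i$ and $j$ are
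on one circle of $\gamma'$, so their components coincide.
\end{proof}

The next inequality is a case of the triangle inequality of
\cite[\S4]{cmss}. The lemma gives it directly.

\begin{corollary}\label{euler}
For all $D$ and $\gamma$ we have $\chi(D,\gamma)\le 2c(D,\gamma)$.
\end{corollary}

\begin{proof}
A cut creates one more face and does not increase $2c-\chi$. Cut until all
faces are singletons. Then $\gamma=\pi$, and $\chi=2\#(\cV)=2c$.
\end{proof}

\begin{corollary}\label{same}
$\cPS(\gamma_n)=NC(n)$ and $\cPS(\gamma_{p,q})=\cPS(p,q)$.
\end{corollary}

\begin{proof}
Let $\gamma$ be $\gamma_n$ or $\gamma_{p,q}$, and let
$e=\#(\pi)-\#(\cV)\ge0$. Then $\chi(D,\gamma)=\chi(\pi,\gamma)-2e$, and
(\ref{geodesic}) says that $\chi(\pi,\gamma)=2$.

If $c(\pi,\gamma)=1$, then $\chi(\pi,\gamma)\le2$. So $D\in\cPS(\gamma)$ if
and only if $e=0$ and (\ref{geodesic}) holds. This gives $NC(n)$ and
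$S_{NC}(p,q)$.

Otherwise $\gamma=\gamma_{p,q}$ and $\pi=\pi_1\times\pi_2$. Then
$\chi(\pi,\gamma)\le 2+2$, with equality exactly when
$\pi\in NC(p)\times NC(q)$. Now $c(D,\gamma)=1$ means that a block of $\cV$
meets both circles, which forces $e\ge1$. For such $D$ we have
$\chi(D,\gamma)=2$ if and only if $\chi(\pi,\gamma)=4$ and $e=1$. This
gives $\cPS(p,q)'$.
\end{proof}

\begin{corollary}\label{planar}
In case \textup{(i)} of Lemma \ref{cut}, $D\in\cPS(\gamma)$ if and only if
$D\in\cPS(\gamma')$. In case \textup{(ii)}, $D\in\cPS(\gamma)$ if and only
if $(D,\gamma')$ has exactly two components, one containing $i$ and the
other $j$, and $\chi=2$ on each.
\end{corollary}

\begin{proof}
Case (i) is immediate. In case (ii), $D\in\cPS(\gamma)$ means that every
component of $(D,\gamma')$ contains $i$ or $j$ and that
$\chi(D,\gamma')=4$. By Corollary \ref{euler} each component contributes at
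most 2.
\end{proof}

\section{Proof of the main theorem}

\begin{notation}
A \textit{word} $u$ is a non-empty finite sequence of elements of $\cA$,
called its letters. Its \textit{value} $\bar u\in\cA$ is the product of the
letters. We write $uv$ for the concatenation, which has value
$\bar u\bar v$.

Write words $u_1,\dots,u_r$ in order around one circle and $v_1,\dots,v_s$
around another. Let $X$ be the set of positions of the letters, and let
$\gamma$ send each position to the next one on its circle. Call the last
position of each word a \textit{mark}, and let $N$ be the set of marks. Put
\[
K(u_1,\dots,u_r;v_1,\dots,v_s)=
\sum_{\substack{D=(\cV,\pi)\in\cPS(\gamma)\\
\pi^{-1}\gamma\ \mathrm{separates}\ N}}\kappa_D,
\]
where $\kappa_D$ is evaluated on the letters. Define $K(u_1,\dots,u_r)$ by
the same formula, using the first circle only. These sums do not depend on
how the positions are labelled; in particular the two lists may be
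exchanged.
\end{notation}

\begin{proposition}\label{recursion}
For all words $u$ and $v$,
\begin{equation}\label{base}
\phi(\bar u)=K(u),\qquad \phi_2(\bar u,\bar v)=K(u;v)+K(u,v).
\end{equation}
For $r\ge2$,
\begin{multline}\label{disc}
K(u_ru_1,u_2,\dots,u_{r-1})=K(u_1,\dots,u_r)\\
+\sum_{k=1}^{r-1}K(u_1,\dots,u_k)\,K(u_{k+1},\dots,u_r),
\end{multline}
and, with $\vec v=(v_1,\dots,v_s)$,
\begin{equation}\label{annulus}
\begin{split}
K(u_ru_1,u_2,&\dots,u_{r-1};\vec v)=K(u_1,\dots,u_r;\vec v)\\
&+\sum_{k=1}^{r-1}K(u_1,\dots,u_k;\vec v)\,K(u_{k+1},\dots,u_r)\\
&+\sum_{k=1}^{r-1}K(u_1,\dots,u_k)\,K(u_{k+1},\dots,u_r;\vec v)\\
&+\sum_{k=1}^{s}K(u_1,\dots,u_r,v_{k+1},\dots,v_s,v_1,\dots,v_k).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
We prove the four identities together. Take the $\gamma$ and $N$ that
define the first term on the right, and let $i$ be the mark of $u_r$; in
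(\ref{base}) we read $u$ as $u_1$, with $r=1$. In each case the left side
is the sum of $\kappa_D$ over the $D\in\cPS(\gamma)$ for which
$\pi^{-1}\gamma$ separates $N\setminus\{i\}$. In (\ref{disc}) and
(\ref{annulus}) this holds because erasing the mark $i$ concatenates $u_r$
with $u_1$. In (\ref{base}) at most one mark remains, so the condition is
vacuous, and by Corollary \ref{same} the sum is (\ref{mc1}) or (\ref{mc2}).

The terms in which $i$ is the only mark in its face give the first term on
the right. In every other term, $i$ shares its face with exactly one other
mark $j$. Fix $j$ and put $\gamma'=\gamma\cdot(i,j)$. By the rule for
splitting and joining cycles, for every permutation $\pi$ of $X$,
\[
\left.\begin{array}{l}
\pi^{-1}\gamma\text{ separates }N\setminus\{i\}\text{ and}\\
\text{has $i$ and $j$ in the same cycle}
\end{array}\right\}
\iff \pi^{-1}\gamma'\text{ separates }N.
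\]
So the terms belonging to $j$ are those $D\in\cPS(\gamma)$ for which
$\pi^{-1}\gamma'$ separates $N$. Moreover, Corollary \ref{planar} applies
to every partitioned permutation with this separation property.

Suppose $j$ is the mark of $v_k$. Then $\gamma'$ is a single circle
carrying $u_1,\dots,u_r,v_{k+1},\dots,v_s,v_1,\dots,v_k$. By Corollary
\ref{planar} we may replace $D\in\cPS(\gamma)$ by $D\in\cPS(\gamma')$. This
gives the $k$th term of the last sum in (\ref{annulus}), or the term
$K(u,v)$ in (\ref{base}).

Suppose $j$ is the mark of $u_k$, where $k<r$. Then the first circle splits
into one carrying $u_1,\dots,u_k$ and one carrying $u_{k+1},\dots,u_r$. By
Corollary \ref{planar}, $D\in\cPS(\gamma)$ if and only if
$D=D_1\times D_2$ with $D_l\in\cPS(\gamma'|_{X_l})$, where $X_1\ni j$ and
$X_2\ni i$ are complementary unions of circles of $\gamma'$. These sets are
determined by $D$, being the components of $(D,\gamma')$. We have
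$\kappa_D=\kappa_{D_1}\kappa_{D_2}$, and the separation condition is one
condition on $D_1$ and one on $D_2$. So for each choice of $X_1$ and $X_2$
the sum factors. If $\gamma$ has one circle there is one choice, and we get
the $k$th term of the sum in (\ref{disc}). If $\gamma$ has two, the circle
carrying $\vec v$ lies in $X_1$ or in $X_2$, and we get the $k$th terms of
the first two sums in (\ref{annulus}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that each $K$ depends only on the values of its words. For one
circle this follows from (\ref{base}) and (\ref{disc}) by induction on $r$.
For two circles we use induction on $r+s$. The case $r=s=1$ follows from
(\ref{base}). Otherwise we may assume $r\ge2$, after exchanging the circles
if necessary. Then every $K$ in (\ref{annulus}) other than
$K(u_1,\dots,u_r;\vec v)$ has one circle or fewer than $r+s$ words. This
proves the claim.

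By Corollary \ref{same}, the right side of (\ref{main-eq}) is
\[
K(w_1,\dots,w_r;w_{r+1},\dots,w_{r+s}),\qquad
w_k=(a_{m_{k-1}+1},\dots,a_{m_k}).
\]
By the claim we may replace each $w_k$ by the word with the single letter
$A_k$. Now every position is a mark, so the separation condition says that
$\pi=\gamma_{r,s}$, and then $\cV$ must have a single block. The only term
of the sum is $\kappa_{r,s}(A_1,\dots,A_{r+s})$.
\end{proof}

The same replacement on one circle gives
$K(u_1,\dots,u_r)=\kappa_r(\bar u_1,\dots,\bar u_r)$. This is the formula
of Krawczyk and Speicher, in the form given to it in \cite[\S2]{mst}.

\section{An example -- a semi-circular operator}

Let $x$ be semi-circular of second order, so that $\kappa_2(x,x)=1$ and all
other first and second order cumulants of $x$ vanish. We follow
(\ref{annulus}) for $u_1=u_2=v=(x,x)$. Here $\gamma=\gamma_{4,2}$,
$N=\{2,4,6\}$, and $i=4$. Only the eight pairings in $S_{NC}(4,2)$ can
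contribute. For five of them $\pi^{-1}\gamma$ separates $\{2,6\}$, and
these are sorted as follows.
\[
\begin{array}{c|c|c|c}
\pi&\pi^{-1}\gamma&j&\text{counted by}\\ \hline
(1,5)(2,3)(4,6)&(1,3,6)(2)(4,5)&\text{none}&K(u_1,u_2;v)\\
(1,4)(2,6)(3,5)&(1,6,3)(2,5)(4)&\text{none}&K(u_1,u_2;v)\\
(1,5)(2,6)(3,4)&(1,6)(2,4,5)(3)&2&K(u_1;v)K(u_2)\\
(1,2)(3,5)(4,6)&(1)(2,5,4)(3,6)&2&K(u_1)K(u_2;v)\\
(1,6)(2,3)(4,5)&(1,3,5)(2)(4,6)&6&K(u_1,u_2,v)
\end{array}
\]
In the third and fourth rows the cut detaches a circle with one pair on it.
In the fifth it turns $\gamma_{4,2}$ into $\gamma_6$, and $\pi\in NC(6)$.
The first two rows give $\kappa_{2,1}(x^2,x^2,x^2)=2$, in agreement with
the value $\kappa_{p,q}(x^2,\dots,x^2)=p\binom{p+q-1}{p}$ found in
\cite[\S4]{mst}.

\section{Concluding remarks -- higher orders}

Lemma \ref{cut} and Corollaries \ref{euler} and \ref{planar} hold for any
number of circles, so our argument also recovers the formula of
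\cite[Corollary 2.3]{mg}. In \cite{cmss} the cumulants of all orders are
defined by requiring that, when $\gamma$ has $k$ circles,
$\sum_{D\in\cPS(\gamma)}\kappa_D$ be the $k$th order moment $\phi_k$ of the
products along these circles. A block with $l$ cycles now contributes a
cumulant of order $l$. (The length condition used there is the equation
$\chi=2$, rearranged.)

Arrange words on any number of circles, mark the last positions of some of
the words, and define $K$ as before. If there are no marks, $K$ is a moment
and so depends only on the values of the words. Otherwise choose a mark $i$.
The proof of Proposition \ref{recursion} expresses $K$ as the sum with $i$
unmarked, minus a contribution for each other mark $j$. If $j$ is on
another circle, the contribution is a $K$ with the same marks and one
circle fewer. If $j$ is on the same circle, it is a sum of products of two
$K$'s, each with fewer marks, over all ways of sharing the remaining
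circles between the two factors.

The cuts never break a word, and the arrangements of words that they
produce do not depend on the letters or on the lengths of the words. By
induction on the number of marks, and for a fixed number of marks on the
number of circles, $K$ depends only on the values of the words. When every
word is marked we again pass to words of one letter, and find that $K$ is
the cumulant of these values.

\begin{thebibliography}{99}

\bibitem{ams} O. Arizmendi, D. Munoz George, and S. Sigarreta,
\textit{Third order cumulants of products}, arXiv:2504.01107.

\bibitem{b} P. Biane, \textit{Some properties of crossings and partitions},
Discrete Math. \textbf{175} (1997), 41--53.

\bibitem{bcgls} G. Borot, S. Charbonnier, E. Garcia-Failde, F. Leid, and
S. Shadrin, \textit{Functional relations for higher-order free cumulants},
arXiv:2112.12184.

\bibitem{cmss} B. Collins, J. A. Mingo, P. \'Sniady, and R. Speicher,
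\textit{Second order freeness and fluctuations of random matrices III.
Higher order freeness and free cumulants}, Doc. Math. \textbf{12} (2007),
1--70.

\bibitem{j} A.-A. A. Jucys, \textit{Symmetric polynomials and the center of
the symmetric group ring}, Rep. Math. Phys. \textbf{5} (1974), 107--112.

\bibitem{ks} B. Krawczyk and R. Speicher, \textit{Combinatorics of free
cumulants}, J. Combin. Theory Ser. A \textbf{90} (2000), 267--292.

\bibitem{ls} V. P. Leonov and A. N. Shiryaev, \textit{On a method of
calculation of semi-invariants}, Theory Probab. Appl. \textbf{4} (1959),
319--329.

\bibitem{mn} J. A. Mingo and A. Nica, \textit{Annular noncrossing
permutations and partitions, and second-order asymptotics for random
matrices}, Int. Math. Res. Not. (2004), no. 28, 1413--1460.

\bibitem{ms} J. A. Mingo and R. Speicher, \textit{Second order freeness and
fluctuations of random matrices I. Gaussian and Wishart matrices and cyclic
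Fock spaces}, J. Funct. Anal. \textbf{235} (2006), 226--270.

\bibitem{mst} J. A. Mingo, R. Speicher, and E. Tan, \textit{Second order
cumulants of products}, Trans. Amer. Math. Soc. \textbf{361} (2009),
4751--4781; arXiv:0708.0586.

\bibitem{mg} D. Munoz George, \textit{Higher order cumulants of products},
arXiv:2612.32934.

\bibitem{t} W. T. Tutte, \textit{A census of slicings}, Canad. J. Math.
\textbf{14} (1962), 708--722.

\end{thebibliography}

\end{document}
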